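\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ttheorem}{Topological input theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Int}{\operatorname{int}}

\title[Slice links detect exotic definite 4-manifolds]{Slice links detect exotic definite 4-manifolds\\
{\footnotesize Or, how to trade 1-handles for a link}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freedman, Gompf, Morrison, and Walker proposed recognizing an exotic 4-sphere by a knot or link which is slice in it but not in $S^4$. Manolescu and Piccirillo proposed the same for exotic connected sums of complex projective planes. The 1-handles are the obstacle to finding such a link, and the recently announced exotic 4-spheres all need 1-handles. We show that the 1-handles of any closed, simply connected 4-manifold can be traded for a link which bounds null-homologous disks in $\#^k\CP$. Consequently every homotopy 4-sphere has a link whose sliceness tests, up to summands $\CP$, exactly where the punctured sphere embeds. Applied to the announced spheres, this gives two links with the same 0-surgery, one H-slice in $\#^k\CP$ and the other H-slice in an exotic copy of $\#^k\CP$ but in no standard $\#^n\CP$. We also obtain a colored link which bounds planar surfaces in a homotopy 4-ball but not in $B^4$.
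\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work in the smooth, oriented category. Manifolds are connected, and embeddings of one 4-manifold in another preserve orientation. If $N$ is a closed 4-manifold, then $N^\circ$ is the complement of an open ball. A link in $S^3=\partial N^\circ$ is \emph{H-slice in $N$} if its components bound disjoint disks in $N^\circ$, each of which is zero in $H_2(N^\circ,\partial N^\circ)$. When $N$ is a homotopy sphere the homological condition is vacuous, and we say \emph{slice}.

Our subject is the extent to which classical links can see the smooth structure of a 4-manifold. Consider first the easiest situation, that of a homotopy 4-sphere $\Sigma$ built without 1-handles. The cores of its 2-handles are slice disks in $\Sigma^\circ$ for a link $L$. If $L$ is also slice in $S^4$, then the union of the 0- and 2-handles embeds in $S^4$, and hence so does $\Sigma^\circ$. Thus any proof that $\Sigma^\circ$ does not embed in $S^4$ produces a link which is slice in a homotopy ball but not in $B^4$.

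Freedman, Gompf, Morrison, and Walker \cite{FGMW} proposed finding exotic spheres by means of such links. Manolescu and Piccirillo \cite{MP} made the search systematic and extended it to definite manifolds. They look for two knots with the same 0-surgery, one H-slice in $\#^k\CP$ and the other not. The second knot would then be H-slice in an exotic $\#^k\CP$. See \cite{Nak} for some limits of this search and \cite{ZS} for 0-surgeries on links. H-slice knots are known to distinguish some indefinite exotic pairs, by work of Manolescu, Marengon, and Piccirillo \cite{MMP}. To our knowledge, no knot or link has been shown to do this for a definite, simply connected pair.

The question has a natural place in the framework of Blackwell, Kirby, Klug, Longo, and Ruppik \cite{BKKLR}, which builds on \cite{GK,AGK}. There a link is a pair of epimorphisms from a punctured surface group to a free group, and a 4-manifold is a triple of epimorphisms from a closed surface group. If two maps of the triple have trivial pushout, then the 4-manifold has no 1-handles and the argument above passes from the triple to a pair. For a general triple there is no evident link to pass to.

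This general case is now the one that matters. A recent preprint of OpenAI \cite{Ope} announces homotopy 4-spheres which are exotic, with punctures that do not embed in $S^4$. It also shows that all of their handle decompositions contain both 1-handles and 3-handles. These spheres are detected by closed tori in their skein lasagna modules, and the argument above gives no link for them.

Our main result removes the hypothesis on 1-handles, at the price of summing with copies of $\CP$ in a way that is invisible in homology. Write $T(J)$ for the trace of a framed link $J$, that is, $B^4$ with 2-handles attached along $J$. We prove in Theorem~\ref{thm:trade} that for every closed, simply connected $X$ there are framed links $J$ and $J_0$ with
\[
T(J)\cong X\,\#\,T(J_0),
\]
where $T(J_0)$ embeds in some $\#^k\CP$ inducing the zero map on $H_2$. For a homotopy sphere $\Sigma$, this yields one link whose H-sliceness is equivalent, up to summands $\CP$, to the embeddability of $\Sigma^\circ$ (Theorem~\ref{thm:Hslice}). If planar surfaces are allowed in place of disks, then no summands are needed (Theorem~\ref{thm:planar}). These three theorems are unconditional. Combining them with \cite{Ope} carries out the Manolescu--Piccirillo program for links.

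\begin{theorem}\label{thm:intro}
Assume the main theorem of \cite{Ope}, as stated in Section~\ref{sec:consequences}. There are a homotopy 4-sphere $\Sigma$, an integer $k$, and links $L,L_0\subset S^3$ with the following properties.
\begin{enumerate}
\item The 0-surgeries on $L$ and $L_0$ are diffeomorphic.
\item The link $L_0$ is H-slice in $\#^k\CP$.
\item The link $L$ is H-slice in $\Sigma\#(\#^k\CP)$, which is homeomorphic to $\#^k\CP$.
\item The link $L$ is not H-slice in $\#^n\CP$ for any $n\geq0$.
\end{enumerate}
There is also a colored link which bounds disjoint connected planar surfaces, one for each color, in $\Sigma^\circ$ but not in $B^4$.
\end{theorem}

The proof of Theorem~\ref{thm:trade} follows the handle trading argument from the high-dimensional $h$-cobordism theorem until that argument breaks. To trade a 1-handle, one wants a curve which runs over it once and is unknotted in the boundary of the union of the 0-, 1-, and 2-handles. In dimension four the curve can be made null-homotopic there. However, the crossing changes which would unknot it also push it over the 1-handles again. We make the crossing changes along different arcs, homotopic to the right ones and missing the 1-handles. The resulting error is a sequence of passes of one band through another. A pass in \emph{either} direction can be performed by a null-homologous twist of \emph{one} prescribed sign. The only side effect is that the bands become twisted, and this can be undone in advance.

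We should be clear about what is not achieved. Theorem~\ref{thm:intro} uses the exotic spheres as input, so it is not a new proof that they exist, and it depends on an unrefereed preprint. Our examples are links, and we do not obtain a knot. In a homotopy ball itself we obtain planar surfaces, not disks. Corollary~\ref{cor:ribbon} explains the last restriction: to get disks from our construction one would have to disprove the slice-ribbon conjecture for links.

Section~\ref{sec:clasps} contains the lemma on bands, and Section~\ref{sec:trade} contains the trading theorem. In Section~\ref{sec:slice} we translate embeddings into sliceness. In Section~\ref{sec:consequences} we prove Theorem~\ref{thm:intro}, derive an obstruction to being ribbon, and pose some questions.

\section{Clasps and twists}\label{sec:clasps}

Throughout this section, $Y$ is a closed 3-manifold and $\gamma\subset Y$ is an oriented link. An \emph{unlink} in $Y$ is a link whose components bound disjoint disks in $Y$.

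\subsection{Balanced twists}

\begin{definition}[Twist]
Let $D\subset Y$ be an embedded disk which is transverse to $\gamma$ and has boundary disjoint from $\gamma$, and let $\varepsilon=\pm1$. Surgery on $\partial D$ with framing $\varepsilon$ returns $Y$ and puts one full twist in the strands of $\gamma$ which meet $D$. We call this an \emph{$\varepsilon$-twist}. It is \emph{balanced} if every component of $\gamma$ has algebraic intersection number zero with $D$.
\end{definition}

Balanced twists are the usual source of H-slice disks; see \cite{CHH,CT}.

\begin{lemma}[Twists to disks]\label{lem:disks}
Let $V$ be a compact 4-manifold with boundary $Y$. There is a sign $\varepsilon$, depending only on the orientations, with the following property. If isotopies and $k$ balanced $\varepsilon$-twists turn $\gamma$ into an unlink, then $\gamma$ bounds disjoint disks in $V\#(\#^k\CP)$. Each disk has algebraic intersection number zero with the projective line in each summand.
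\end{lemma}

\begin{proof}
Attach an $\varepsilon$-framed 2-handle to $Y\times[0,1]$ along $\partial D\times\{1\}$. The result is the connected sum of $Y\times[0,1]$ with $\CP$ or $\CPbar$, and changing $\varepsilon$ interchanges the two. Choose $\varepsilon$ so that we get $\CP$ when $Y\times[0,1]$ is oriented as a collar in $V$.

The annuli $\gamma\times[0,1]$ run from $\gamma$ to the twisted link. The projective line is the union of $D$, pushed slightly inward, and the core of the handle. Since the twist is balanced, each annulus meets this line algebraically zero times. Stack these layers and the traces of the isotopies inside a collar of $\partial V$, and cap off the final unlink with disks.
\end{proof}

\subsection{Clasp systems}

Fix a closed tubular neighborhood $\nu$ of $\gamma$, and let $E=Y-\Int\nu$.

\begin{definition}[Clasp system]
A \emph{clasp system} $b$ on $\gamma$ consists of disjoint oriented meridians $m_1,\dots,m_p\subset\Int\nu$ and disjoint thin bands $b_1,\dots,b_p$. The band $b_i$ joins $\gamma$ to $m_i$ compatibly with the orientations and is otherwise disjoint from $\gamma$ and the meridians. It meets $\nu$ in two short radial pieces. The part of its core lying in $E$ is an arc $e_i$, called its \emph{guide}. We write $\gamma(b)$ for the link obtained by performing all the band sums.

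Two clasp systems are \emph{homotopic} if they agree inside $\nu$ and corresponding guides are homotopic in $E$ relative to their endpoints. For $t=(t_1,\dots,t_p)\in\mathbb Z^p$, we write $b[t]$ for the system obtained by putting $t_i$ full twists in $b_i$. It has the same guides as $b$.
\end{definition}

\begin{lemma}[Homotopies to clasps]\label{lem:clasp}
If every component of $\gamma$ is null-homotopic in $Y$, then $\gamma(b)$ is an unlink for some clasp system $b$.
\end{lemma}

\begin{proof}
A generic homotopy from $\gamma$ to an unlink is a sequence of isotopies and crossing changes. A crossing change is a band sum with a meridian, guided by an arc. As usual, the changes can be made simultaneously. Indeed, the balls in which the earlier changes were made meet the link in trivial tangles, so the arc guiding a later change can be slid off them.
\end{proof}

The next lemma says that only the homotopy classes of the guides matter, provided that we may twist the bands beforehand.

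\begin{lemma}[Moving bands]\label{lem:bands}
Let $b$ and $b'$ be homotopic clasp systems, and let $\varepsilon$ be either sign. There is a vector $t\in\mathbb Z^p$ such that isotopies and balanced $\varepsilon$-twists turn $\gamma(b'[t])$ into $\gamma(b)$.
\end{lemma}

\begin{proof}
By general position, the guides of $b'$ are carried to those of $b$ by isotopies of $E$, fixed near $\partial E$, and finitely many crossing changes among the guides. A guide may cross itself or another guide. No guide crosses $\gamma$.

Consider one such crossing change. Two unoriented arcs have two crossing circles at a crossing. The crossing is changed by a $(+1)$-twist along one circle and also by a $(-1)$-twist along the other. Choose the circle for which the sign is $\varepsilon$, and let $D$ be the small disk which it bounds. We may assume that $D$ meets each of the two band segments in an arc running across the band.

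Apply the $\varepsilon$-twist along $D$ to the bands themselves. The result is a new clasp system, unchanged inside $\nu$, whose guides have undergone the required crossing change. Each band segment contributes two oppositely oriented strands of a single component of the banded link, and $D$ meets nothing else. So the twist is balanced.

After all the moves we have a clasp system with the same guides and the same ends as $b$. Two bands with the same core which agree near their ends differ by full twists. The system is therefore isotopic to $b[d]$ for some $d\in\mathbb Z^p$.

Now start instead with $b'[t]$, placing the extra twists in a collar of $\partial E$ which the moves do not touch. The same moves lead to $b[t+d]$. Take $t=-d$.
\end{proof}

\begin{example}[Whitehead doubles]
Let $\gamma\subset S^3$ be the unknot, and let $b$ be a single short clasp with $\gamma(b)$ unknotted. Tie a local knot $K$ in the band to obtain a homotopic system $b'$. The links $\gamma(b'[t])$ are the twisted Whitehead doubles of $K$. Lemmas~\ref{lem:disks} and~\ref{lem:bands} say that some twisted double is H-slice in a connected sum of copies of $\CP$, whatever the sign of the clasp. The same holds for $\CPbar$.

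The vector $t$ cannot be dispensed with. The untwisted positive double of the right-handed trefoil has $\tau=1$ \cite{Hed}, which rules out one of the two orientations \cite{OS}.
\end{example}

\section{Trading 1-handles for a link}\label{sec:trade}

Let $X$ be a closed, simply connected 4-manifold. Choose a handle decomposition with one 0-handle and one 4-handle, and use the following notation.
\begin{itemize}
\item $H$ is the union of the 0-handle and the $r$ 1-handles.
\item $\Lambda\subset\partial H$ is the framed attaching link of the 2-handles.
\item $W$ is the union of $H$ and the 2-handles, and $Y=\partial W$.
\item $V\cong\natural^s(S^1\times B^3)$ is the union of the 3-handles and the 4-handle.
\item $Z$ is the exterior of $\Lambda$ in $\partial H$.
\end{itemize}
Thus $Z$ lies in both $\partial H$ and $Y$, and $Y$ is obtained from $Z$ by attaching solid tori. A \emph{meridian of $\Lambda$} always means its meridian in $\partial H$, viewed as a curve in $Z$.

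\begin{lemma}[The 2-skeleton contains the manifold]\label{lem:skeleton}
There is a decomposition $X=X\#S^4$ in which $V$ lies in the summand $S^4$, and $W_0=S^4-\Int V$ is the trace of the 0-framed $s$-component unlink. In particular $W\cong X\#W_0$, and $X^\circ$ embeds in $W$.
\end{lemma}

\begin{proof}
The handlebody $V$ is a regular neighborhood of a wedge of $s$ circles. Homotopic embeddings of a graph in a 4-manifold are isotopic. Since $X$ is simply connected, the wedge is isotopic to a standard one in a ball. The exterior of the standard wedge in $S^4$ is $\natural^s(S^2\times D^2)$.
\end{proof}

\subsection{Cancelling links}

\begin{definition}[Cancelling link]
A link $\gamma=\gamma_1\cup\dots\cup\gamma_r\subset\Int Z$ is \emph{cancelling} if an ambient isotopy of $\partial H$ carries the belt spheres of the 1-handles to spheres $S_1,\dots,S_r$ such that $S_j$ meets $\gamma$ in a single transverse point, lying on $\gamma_j$. We call $S=S_1\cup\dots\cup S_r$ a \emph{dual system} for $\gamma$.
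\end{definition}

The spheres are allowed to meet $\Lambda$ arbitrarily. In particular, a cancelling link stays cancelling when we push it across $\Lambda$, since this is an isotopy in $\partial H$. If 2-handles are attached to $H$ along a cancelling link, with any framings, then the result is $B^4$.

\begin{lemma}[Meridians normally generate]\label{lem:normal}
The meridians of $\Lambda$ normally generate $\pi_1(Y)$. If $\gamma$ is cancelling, then they also normally generate $\pi_1(Y-\gamma)$.
\end{lemma}

\begin{proof}
The group $\pi_1(Y-\gamma)$ is the quotient of $\pi_1(Z-\gamma)$ by the framed longitudes of $\Lambda$. Killing the meridians as well gives the quotient of $\pi_1(\partial H-\gamma)$ by the components of $\Lambda$.

Each meridian of $\gamma$ bounds a disk in $\partial H-\gamma$, namely a punctured dual sphere. Hence $\pi_1(\partial H-\gamma)\cong\pi_1(\partial H)\cong\pi_1(H)$. The quotient in question is therefore $\pi_1(W)$, which is $\pi_1(X)=1$. This proves the second statement. The first follows because cancelling links exist and $\pi_1(Y-\gamma)\to\pi_1(Y)$ is onto.
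\end{proof}

We will use Lemma~\ref{lem:normal} geometrically. Let $a$ be an arc or circle in $Z$, and let $\tau\subset Z$ be a path from $a$ to the boundary of a neighborhood of $\Lambda$. Push a finger of $a$ along $\tau$ and across $\Lambda$. In $\partial H$ this is an isotopy. In $Y$ it multiplies the class of $a$ by a meridian of $\Lambda$, or by its inverse, conjugated by $\tau$.

Every conjugating element can be represented in this way, since paths in $Y$ can be pushed off the surgery solid tori. Finitely many such paths can be made embedded and disjoint from one another, and from any given 1-complex apart from their initial points. The same applies in the complement of $\gamma$.

\begin{lemma}[Rerouting clasps]\label{lem:reroute}
Let $\gamma$ be cancelling, let $\nu\subset\Int Z$ be a thin tubular neighborhood of $\gamma$, and let $b$ be any clasp system on $\gamma$ in $Y$. There is a homotopic clasp system $b'$, contained in $Z$, such that $\gamma(b'[t])$ is cancelling for every $t$.
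\end{lemma}

\begin{proof}
Let $e_1,\dots,e_p\subset E=Y-\Int\nu$ be the guides of $b$. Choose a dual system $S$ meeting $\nu$ in meridional disks. After sliding these disks along $\gamma$, we may assume that they miss the meridians $m_i$ and the ends of the bands.

The manifold $\partial H-S$ is connected. It stays connected when we remove $\nu$ and a neighborhood of $\Lambda$, since these are neighborhoods of arcs and circles. So we can choose disjoint arcs
\[
a_1,\dots,a_p\subset (Z\cap E)-S
\]
such that $a_i$ has the same endpoints as $e_i$.

By Lemma~\ref{lem:normal}, the difference between $a_i$ and $e_i$ in $\pi_1(E)$ is a product of conjugates of meridians of $\Lambda$ and their inverses. Push fingers of the $a_i$ across $\Lambda$ accordingly, along disjoint paths in $Z\cap E$. We obtain disjoint arcs $e_i'\subset Z\cap E$, with $e_i'$ homotopic to $e_i$ in $E$ relative to endpoints.

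These finger moves form an isotopy of the arcs in $\partial H-\Int\nu$. It extends to an ambient isotopy of $\partial H$ which fixes $\nu$. Let $S'$ be the image of $S$ under this ambient isotopy. Then $S'$ is a dual system for $\gamma$ which agrees with $S$ inside $\nu$ and is disjoint from all the $e_i'$.

Let $b'$ agree with $b$ inside $\nu$ and have guides $e_i'$, with bands thin enough to lie in $Z-S'$. For every $t$, the link $\gamma(b'[t])$ differs from $\gamma$ only in $Z-S'$. Thus $S'$ is also a dual system for $\gamma(b'[t])$.
\end{proof}

\subsection{The trading theorem}

\begin{theorem}[Trading 1-handles]\label{thm:trade}
Let $X$ be a closed, simply connected 4-manifold. There are framed links $J,J_0\subset S^3$ and an integer $k\geq 0$ such that
\begin{enumerate}
\item $T(J)\cong X\#T(J_0)$, where the connected sum is taken in the interior, and
\item $T(J_0)$ has an embedding in $\#^k\CP$ which induces the zero map on $H_2$.
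\end{enumerate}
The same statement holds with $\CPbar$ in place of $\CP$.
\end{theorem}

\begin{proof}
We first find a cancelling link which is homotopically trivial in $Y$. We then modify it so that it bounds disks in $V\#(\#^k\CP)$. Finally we attach those disks to $W$.

\smallskip
\noindent\textbf{First stage (A null-homotopic cancelling link):}
Start with any cancelling link, for example one formed by curves running once over each 1-handle. By Lemma~\ref{lem:normal}, the class of each component in $\pi_1(Y)$ is a product of conjugates of meridians of $\Lambda$ and their inverses. Push fingers of the components across $\Lambda$ so as to cancel these products. The result is a cancelling link $\gamma^0$ all of whose components are null-homotopic in $Y$.

\smallskip
\noindent\textbf{Second stage (Slicing the cancelling link):}
By Lemma~\ref{lem:clasp} there is a clasp system $b$ such that $\gamma^0(b)$ is an unlink in $Y$. This unlink need not be cancelling. Let $b'$ be the homotopic system provided by Lemma~\ref{lem:reroute}. Let $\varepsilon$ be the sign which Lemma~\ref{lem:disks} associates to $V$, and let $t$ be the vector which Lemma~\ref{lem:bands} provides for $b$, $b'$, and $\varepsilon$. Set
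\[
\gamma=\gamma^0(b'[t]).
\]
Then $\gamma$ is cancelling, and some number $k$ of balanced $\varepsilon$-twists turn it into the unlink $\gamma^0(b)$. By Lemma~\ref{lem:disks}, $\gamma$ bounds disjoint disks
\[
\Delta_1,\dots,\Delta_r\subset V\#(\#^k\CP),
\]
each of which meets each projective line algebraically zero times. Give $\gamma$ the framings induced by these disks.

\smallskip
\noindent\textbf{Third stage (Attaching the handles):}
Let $W^+$ be obtained from $W$ by attaching 2-handles along the framed link $\gamma$. Since $\gamma\subset Z$, we may attach these handles to $H$ before attaching the handles along $\Lambda$. They cancel all of the 1-handles. So $W^+\cong T(J)$, where $J$ is the image of $\Lambda$ in the boundary of the resulting 4-ball.

By Lemma~\ref{lem:skeleton} we also have $W^+\cong X\#W_0^+$, where $W_0^+$ is obtained from $W_0$ by attaching the same handles along $\gamma\subset\partial W_0=Y$. The manifold $W_0$ is the trace of an unlink, and $\gamma$ can be isotoped off the belt circles of its 2-handles. Hence $W_0^+\cong T(J_0)$ for a framed link $J_0$. This proves (1).

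The union of $W_0$ and tubular neighborhoods of the $\Delta_j$ is a copy of $W_0^+$ inside
\[
W_0\cup_Y\bigl(V\#(\#^k\CP)\bigr)=\#^k\CP .
\]
A class in $H_2(W_0^+)$ is represented by a chain in $W_0$ together with multiples of the $\Delta_j$. The projective lines miss $W_0$ and have intersection number zero with each $\Delta_j$. The image of the class is therefore orthogonal to a basis of $H_2(\#^k\CP)$, and so it is zero. This proves (2).

Lemma~\ref{lem:bands} holds for both signs, so replacing $\varepsilon$ by $-\varepsilon$ gives the statement for $\CPbar$.
\end{proof}

\section{From embeddings to slice links}\label{sec:slice}

\subsection{Disks in definite manifolds}

We use the trace embedding lemma in the following form; compare \cite{MMP,MP}. Let $\overline L$ denote the mirror of $L$, with every component 0-framed. Then $L$ is H-slice in $N$ if and only if $T(\overline L)$ has an embedding in $N$ which is zero on $H_2$. In one direction, take the union of the deleted ball and neighborhoods of the disks. In the other, delete the 0-handle and take the cores of the 2-handles.

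\begin{theorem}[A link for every homotopy sphere]\label{thm:Hslice}
Let $\Sigma$ be a homotopy 4-sphere. There are links $L,L_0\subset S^3$ and an integer $k$ such that the 0-surgeries on $L$ and $L_0$ are diffeomorphic and $L_0$ is H-slice in $\#^k\CP$. Moreover, for every closed 4-manifold $N$:
\begin{enumerate}
\item if $L$ is H-slice in $N$, then $\Sigma^\circ$ embeds in $N$;
\item if $\Sigma^\circ$ embeds in $N$, then $L$ is H-slice in $N\#(\#^k\CP)$.
\end{enumerate}
In particular, the following are equivalent.
\begin{enumerate}
\item[(a)] The manifold $\Sigma^\circ$ embeds in some $\#^n\CP$.
\item[(b)] Every link which is H-slice in some $\Sigma\#(\#^m\CP)$ is H-slice in some $\#^n\CP$.
\item[(c)] The link $L$ is H-slice in some $\#^n\CP$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:trade} to $\Sigma$. Taking the connected sum of the embedding of $T(J_0)$ with $\Sigma$ gives an embedding
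\[
T(J)\cong\Sigma\#T(J_0)\hookrightarrow\Sigma\#(\#^k\CP).
\]
Since $H_2(\Sigma)=0$, this embedding is also zero on $H_2$. The intersection forms of $T(J)$ and $T(J_0)$ therefore vanish, so all framings and linking numbers of $J$ and $J_0$ are zero.

Let $L$ and $L_0$ be the mirrors of $J$ and $J_0$. By the trace embedding lemma, $L_0$ is H-slice in $\#^k\CP$ and $L$ is H-slice in $\Sigma\#(\#^k\CP)$. The two traces have the same boundary, so the 0-surgeries agree.

If $L$ is H-slice in $N$, then $T(J)$ embeds in $N$, and $T(J)$ contains $\Sigma^\circ$. This is (1). If $\Sigma^\circ$ embeds in $N$, then capping off its complement gives a closed manifold $N'$ with $N\cong\Sigma\#N'$. A link which is H-slice in a connected summand is H-slice in the sum, and (2) follows.

The same observation shows that (a) implies (b). Statement (b) implies (c) because $L$ is H-slice in $\Sigma\#(\#^k\CP)$, and (c) implies (a) by (1).
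\end{proof}

\subsection{Planar surfaces in homotopy balls}

A \emph{colored link} is an oriented link with a partition $L=L_1\cup\dots\cup L_q$ into nonempty sublinks \cite{CF}. We call it \emph{planar slice in $N$} if there are disjoint, connected, oriented surfaces $P_i\subset N^\circ$ of genus zero with $\partial P_i=L_i$. The next result is much easier than Theorem~\ref{thm:Hslice}. It is an application of the relative slice picture of Freedman and Lin \cite{FL}.

\begin{theorem}[A colored link for every homotopy sphere]\label{thm:planar}
Let $\Sigma$ be a homotopy 4-sphere. There is a colored link which is planar slice in a homology 4-sphere $N$ if and only if $\Sigma^\circ$ embeds in $N$.
\end{theorem}

\begin{proof}
Use the notation of Section~\ref{sec:trade} with $X=\Sigma$. As in Lemma~\ref{lem:skeleton}, the handlebody $H$ is standard. So there are a ball $B\subset\Sigma$ and disjoint boundary-parallel disks $D_1,\dots,D_r\subset B$ such that $H$ is the complement in $B$ of open neighborhoods $D_j\times\Int D^2$. This is the usual dotted circle description. Put $\Sigma^\circ=\Sigma-\Int B$, and isotope $\Lambda$ into $\partial H\cap\partial B$.

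The cores $C_1,\dots,C_q$ of the 2-handles are disjoint disks in
\[
\Sigma-\Int H=\Sigma^\circ\cup\bigcup_j (D_j\times D^2).
\]
Make them transverse to the disks $\{0\}\times D^2$. After expanding a small neighborhood of $0\in D_j$, we may assume that they meet each $D_j\times D^2$ in finitely many parallel copies of $D_j$. Then $P_i=C_i\cap\Sigma^\circ$ is a connected planar surface. Its boundary $L_i$ consists of $\Lambda_i$ and some parallel copies of the circles $\partial D_j$.

The colored link $L=\bigcup L_i$ is planar slice in $\Sigma$. If $\Sigma^\circ$ embeds in $N$, then $\Sigma$ is a connected summand of $N$, and so $L$ is planar slice in $N$.

Conversely, suppose that $L$ bounds disjoint connected planar surfaces $P_i'$ in $N^\circ$. Identify the deleted ball of $N$ with $B$. Cap off the $P'_i$ with the same parallel copies of the $D_j$. We obtain disjoint disks $C_i'\subset N-\Int H$ with $\partial C_i'=\Lambda_i$.

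It remains to compare framings. In a homology ball, a framing of $L_i$ extends over a connected surface bounded by $L_i$ exactly when $L_i$ has total linking number zero with its pushoff. The caps induce the product framings on the parallel copies of $\partial D_j$. The linking condition then determines the framing of the one remaining component, $\Lambda_i$. This applies to both $P_i$ and $P_i'$, so $C_i$ and $C_i'$ induce the same framing on $\Lambda_i$.

The union of $H$ and neighborhoods of the $C_i'$ is thus a copy of $W$ in $N$. It contains $\Sigma^\circ$ by Lemma~\ref{lem:skeleton}.
\end{proof}

\section{Examples and consequences}\label{sec:consequences}

We now apply these results to the announced exotic spheres. Let $\mathcal S(N)$ be the rational $\mathfrak{gl}_2$ skein lasagna module of a closed 4-manifold $N$ \cite{MWW}. Let $\mathcal V(N)\subset\mathcal S(N)$ be the summand of bidegree $(0,0)$ and homology class zero, and let $e_N\in\mathcal V(N)$ be the class of the empty surface. We use the following part of \cite[Thm.~1.1]{Ope}, quoting it as it is reported in \cite[Sec.~1]{Ver} and \cite[Sec.~2]{AP}. The results of the previous sections do not depend on it.

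\begin{ttheorem}[\cite{Ope}]
There is a homotopy 4-sphere $\Omega$ such that $\mathcal V(\Omega)$ is infinite-dimensional and every handle decomposition of $\Omega$ has a 1-handle.
\end{ttheorem}

We need two further facts. First, there is a graded isomorphism $\mathcal S(N_1\#N_2)\cong\mathcal S(N_1)\otimes\mathcal S(N_2)$ which takes $e_{N_1\#N_2}$ to $e_{N_1}\otimes e_{N_2}$ \cite[Cor.~7.3]{MN}. Second, for every $n\geq0$ the space $\mathcal V(\#^n\CPbar)$ is one-dimensional and spanned by the empty surface \cite[Thm.~1.3]{MN}; see \cite[proof of Thm.~1]{AP} for the passage from one summand to $n$.

For the rest of the paper, $\Sigma$ denotes $\Omega$ with the opposite orientation. The following argument is due to Ren and Willis \cite[Prop.~6.17]{RW}, in the form given by Akhmedov and Park \cite[Thm.~1]{AP}.

\begin{lemma}\label{lem:noembed}
The manifold $\Sigma^\circ$ does not embed in $\#^n\CP$ for any $n\geq0$.
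\end{lemma}

\begin{proof}
Otherwise, reversing orientations gives $\#^n\CPbar\cong\Omega\#N'$ for some closed $N'$. Then $e_\Omega\otimes e_{N'}\neq0$, so $e_{N'}\neq0$. The map $v\mapsto v\otimes e_{N'}$ therefore embeds $\mathcal V(\Omega)$ in the one-dimensional space $\mathcal V(\#^n\CPbar)$, which is impossible.
\end{proof}

\subsection{Links which detect exotic structures}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $L$, $L_0$, and $k$ be given by Theorem~\ref{thm:Hslice} for $\Sigma$. Properties (1) and (2) are part of that theorem. Taking $N=\Sigma$ there shows that $L$ is H-slice in $\Sigma\#(\#^k\CP)$, which is homeomorphic to $\#^k\CP$ by \cite{Fre}. This is (3). If $L$ were H-slice in $\#^n\CP$, then $\Sigma^\circ$ would embed in $\#^n\CP$, contrary to Lemma~\ref{lem:noembed}. This is (4).

The colored link of Theorem~\ref{thm:planar} is planar slice in $\Sigma$. By the case $n=0$ of Lemma~\ref{lem:noembed}, it is not planar slice in $S^4$.
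\end{proof}

Cochran, Harvey, and Horn \cite{CHH} call a knot \emph{0-positive} if it is H-slice in some simply connected, positive definite 4-manifold. Cochran and Tweedy \cite{CT} study the corresponding notion for links. Theorem~\ref{thm:intro} shows that exotic manifolds cannot be omitted from this definition.

\begin{corollary}
There is a link which is H-slice in a simply connected, positive definite 4-manifold but in no $\#^n\CP$. No obstruction which holds in all such manifolds can characterize the links that are H-slice in connected sums of copies of $\CP$. No invariant of the 0-surgery can do so either.
\end{corollary}

\subsection{An obstruction to being ribbon}

The link $L_0$ is the better behaved member of the pair, since it is H-slice in a standard manifold. Nevertheless it remembers that $\Sigma$ needs 1-handles.

\begin{corollary}\label{cor:ribbon}
Let $L$ and $L_0$ be any pair of links produced for $\Sigma$ by the proof of Theorem~\ref{thm:Hslice}. Then $L_0$ is not ribbon. If $L_0$ is slice in $B^4$, then the slice-ribbon conjecture fails for links, and $L$ is slice in the homotopy ball $\Sigma^\circ$ but not in $B^4$.
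\end{corollary}

\begin{proof}
Suppose that $L_0$ is slice, and let $F$ be the exterior of a set of slice disks. Then $S^4=T(J_0)\cup F$, and hence
\[
\Sigma\cong\bigl(\Sigma\#T(J_0)\bigr)\cup F\cong T(J)\cup F .
\]
So $L$ is slice in $\Sigma^\circ$. It is not slice in $B^4$, by Theorem~\ref{thm:intro}(4) with $n=0$.

If the disks are ribbon, then $F$ has a handle decomposition with handles of index at most two. Turned upside down, it is attached to $T(J)$ by handles of index at least two. This gives a handle decomposition of $\Sigma$ without 1-handles, contrary to the input theorem.
\end{proof}

The argument uses the ribbon hypothesis only through the handle structure of $F$, and it gives no contradiction for a slice disk with local maxima. There is a great deal of freedom in the choice of $\gamma$ in Theorem~\ref{thm:trade}, and every choice gives a link which is not ribbon.

\subsection{Questions}

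\begin{question}
Can the cancelling link in Theorem~\ref{thm:trade} be chosen to bound disjoint disks in $V$ itself? By Corollary~\ref{cor:ribbon}, a positive answer for $\Sigma$ would disprove the slice-ribbon conjecture for links and complete the program of \cite{FGMW} for links.
\end{question}

\begin{question}
Can the link $L$ in Theorem~\ref{thm:intro} be taken to be a knot? Our method would require $\Sigma^\circ$ to embed in a boundary connected sum of traces of 0-positive knots, summed with copies of $\CP$.
\end{question}

\begin{question}
The authors of \cite{BKKLR} ask whether $S^4$ can be recognized by an algorithm. MacManus and Vankov \cite{MV} have shown that it cannot be recognized up to homeomorphism, but their negative instances have nontrivial fundamental group. Is there an algorithm which decides, for a group trisection of a homotopy sphere, whether the punctured sphere embeds in $S^4$? Theorem~\ref{thm:planar} turns each instance of this problem into a slicing problem for a colored link.
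\end{question}

\end{document}
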